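\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\quad}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\ }
\newcommand{\done}{\hfill$\square$\par}

\begin{document}

\begin{center}
{\Large\bf Improved asymptotic bounds for cover-free\\[2pt] and list-decoding disjunctive codes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In a cover-free $(s,\ell)$-code, no $s$ words cover the common part of $\ell$ further words. In a
list-decoding $s_L$-code, no $s$ words cover $L$ further words. We improve the bounds of D'yachkov,
Vorobyev, Polyanskii and Shchukin on the rates $R(s,\ell)$ and $R_L(s)$ of these codes as
$s\to\infty$. The factor $2L$ in the upper bound $2L\log_2s/s^2$ on $R_L(s)$ is replaced by
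$\frac4e(1+\ln L)$. The constant $2$ in the 1982 bound of D'yachkov and Rykov on $R(s,1)$ is
lowered to $0.773$. For every $\ell\ge2$ we improve the leading constant in both the upper and the
lower bound on $R(s,\ell)$. We prove that $\lim_{L\to\infty}R_L(s)\le(\ln2+o(1))/s$, where only the
counting bound $1/s$ was known. Finally, we confirm the conjecture that disjunctive $s$-designs have
rate less than $1/s$ for all $s\ge3$. The order of magnitude of $R(s,\ell)$ remains open.
\end{abstract}

\section{Notation, definitions and results}

Write $[N]=\{1,\dots,N\}$ and $h(v)=-v\log_2v-(1-v)\log_2(1-v)$. A \emph{code of length $N$ and size
$t$} is a binary $N\times t$ matrix. Its columns are called \emph{words} and are identified with
their supports, which are subsets of $[N]$. The \emph{rate} of a class of codes is
$\limsup_{N\to\infty}N^{-1}\log_2t(N)$, where $t(N)$ is the largest size of a code of length $N$ in
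the class.

\head{Definition 1 \cite{mp}.} A code is a \emph{cover-free (CF) $(s,\ell)$-code} if
$A_1\cap\dots\cap A_\ell\not\subset B_1\cup\dots\cup B_s$ for all choices of $s+\ell$ different
words. The rate of this class is $R(s,\ell)$.

\head{Definition 2 \cite{dr83}.} A code is a \emph{list-decoding (LD) $s_L$-code} if
$A_1\cup\dots\cup A_L\not\subset B_1\cup\dots\cup B_s$ for all choices of $s+L$ different words. The
rate of this class is $R_L(s)$.

\medskip
The case $\ell=L=1$ of either definition gives the \emph{disjunctive $s$-codes} of Kautz and
Singleton \cite{ks}. Our point of departure is the paper \cite{dvps} of D'yachkov, Vorobyev,
Polyanskii and Shchukin, in its corrected version, which withdraws an earlier claim of a lower bound
of order $\log s/s^{\ell+1}$.

\subsection{Bounds on the rate $R(s,1)$}

The best known estimates for $s\to\infty$ are
\begin{equation}\label{old1}
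(\ln2+o(1))\frac1{s^2}\le R(s,1)\le(2+o(1))\frac{\log_2s}{s^2}.
\end{equation}
The lower one is due to D'yachkov, Rykov and Rashad \cite{drr}. The upper one was proved by
D'yachkov and Rykov \cite{dr82} in 1982; see \cite{ru,fu} for other proofs with larger constants and
\cite{gpv} for a recent account. These proofs count subsets that lie in only one word, as does the
work of Erd\H os, Frankl and F\"uredi \cite{eff}. The recent solutions \cite{hl,hz} of the
Erd\H os--Frankl--F\"uredi conjecture concern a different regime, the least $N$ that allows $t>N$.

\head{Theorem 1.} \emph{For all sufficiently large $s$,}
\[
R(s,1)\le0.773\,\frac{\log_2s}{s^2}.
\]

In the proof we cover each word greedily by other words and weight each point according to the time
at which it is covered. The weighted words give a spherical code, to which the bound of Kabatiansky
and Levenshtein \cite{kl} applies.

\subsection{Bounds on the rate $R(s,\ell)$ of CF codes}

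For fixed $\ell\ge2$ and $s\to\infty$, Theorems 3 and 4 of \cite{dvps} state that
\begin{equation}\label{old2}
\bigl(\ell^\ell e^{-\ell}\log_2e+o(1)\bigr)\frac1{s^{\ell+1}}\le R(s,\ell)\le
\Bigl(\frac{(\ell+1)^{\ell+1}}{2e^{\ell-1}}+o(1)\Bigr)\frac{\log_2s}{s^{\ell+1}}.
\end{equation}
The constant on the left goes back to \cite{dvmt}, and the constant-weight ensemble of \cite{dvps}
gave the same value. Theorem 1 lowers the constant on the right by a factor greater than $2.5$.

\head{Theorem 2.} \emph{For fixed $\ell\ge2$ and $s\to\infty$,}
\[
R(s,\ell)\le\Bigl(0.773\,\frac{(\ell+1)^{\ell+1}}{4e^{\ell-1}}+o(1)\Bigr)\frac{\log_2s}{s^{\ell+1}}.
\]

To raise the constant on the left we use an ensemble built from affine hyperplanes.

\head{Theorem 3.} \textbf{1.} \emph{For all $s,\ell\ge1$ and every prime power $q$,}
\[
R(s,\ell)\ge\frac{-\log_2\bigl(1-(1-1/q)^s\bigr)}{(s+\ell-1)(q+q^2+\dots+q^\ell)}.
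\]
\textbf{2.} \emph{For fixed $\ell$ and $s\to\infty$ we have $R(s,\ell)\ge(c_\ell+o(1))/s^{\ell+1}$,
where}
\[
c_\ell=\max_{\xi>0}\bigl[-\xi^\ell\log_2(1-e^{-\xi})\bigr]>\ell^\ell e^{-\ell}\log_2e.
\]

For $\ell=1$ this is the usual concatenation of \cite{ks} with a random outer code. Combining a
random outer code with an inner code that separates only some of the tuples is also the method of
Xing and Yuan \cite{xy} for perfect hashing. Table 1 compares the leading constants.

\begin{table}[ht]
\centering
\caption{Coefficients of $s^{-\ell-1}$ (lower bounds) and $s^{-\ell-1}\log_2s$ (upper bounds).}
\smallskip
\begin{tabular}{c|cc|cc}
\hline
$\ell$&lower, \cite{dvps}&lower, Theorem 3&upper, \cite{dvps}&upper, Theorems 1, 2\\
\hline
1&0.693&0.693&2&0.773\\
2&0.781&0.844&4.97&1.92\\
3&1.939&1.991&17.33&6.70\\
\hline
\end{tabular}
\end{table}

\head{Remark 1.} Theorems 1--3 do not close the gap of order $\log s$ in \eqref{old1} and
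\eqref{old2}. We also claim no improvement of the numerical tables in \cite{dvps} for small $s$.

\subsection{Bounds on the rate $R_L(s)$ of LD codes}

For fixed $L$ and $s\to\infty$, Theorems 6 and 7 of \cite{dvps} give
\[
(L\ln2+o(1))\frac1{s^2}\le R_L(s)\le(2L+o(1))\frac{\log_2s}{s^2};
\]
see also \cite{dgv} for related bounds. Both sides are linear in $L$. We show that the coefficient
of $\log s/s^2$ grows at most logarithmically.

\head{Theorem 4.} \emph{As $s\to\infty$, uniformly in $1\le L\le(\ln s)^{1/4}$,}
\[
R_L(s)\le\Bigl(\frac4e+o(1)\Bigr)(1+\ln L)\frac{\log_2s}{s^2}.
\]

The point is to choose the $L$ covered words so that each of many covering words meets all of them
in large and evenly spread sets. We do this by resampling a word through a random subset of it and
estimating entropies. Similar devices occur in Tao's proof of the sunflower bound \cite{tao} and in
the removal of correlations by conditioning \cite{rt}.

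The limit $R_\infty(s)=\lim_{L\to\infty}R_L(s)$ is the best rate of two-stage group testing based on
LD codes. By \cite{dvps},
\[
\Bigl(\frac{\log_2e}e+o(1)\Bigr)\frac1s\le R_\infty(s)\le\frac1s,
\]
and it is asked there whether the counting bound on the right can be improved. It can for all large
$s$.

\head{Theorem 5.} \emph{As $s\to\infty$,}
\[
R_\infty(s)\le\frac{\ln2+o(1)}s.
\]

\head{Remark 2.} Thus $sR_\infty(s)$ lies asymptotically between $0.530$ and $0.694$; we have not
determined its limit. The value $(\ln2)/s$ is the rate that random codes attain when only most sets
of $s$ words need to be decodable \cite{almost}. The same constant arises in probabilistic group
testing, where the converse uses the FKG inequality \cite{cghl}. That inequality is not available
when exactly $s$ words are chosen, and estimate \eqref{mgf} below takes its place.

\subsection{Disjunctive search designs}

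\head{Definition 3 \cite{ks,dr83}.} A code is a \emph{disjunctive $s$-design} if different sets of
exactly $s$ words have different unions. The rate of this class is $R(=s)$.

\medskip
It is known that $R(=s)\le R_2(s-1)$ \cite{dr83}. Hence Theorem 4 gives
$R(=s)\le(2.492+o(1))\log_2s/s^2$, in place of the previous constant $4$ (see \cite{gpv}).

Counting gives $R(=s)\le1/s$. Strict inequality was proved for $s=2$ by Coppersmith and Shearer
\cite{cs} and for $s\ge11$ in \cite{dvps}, where it was conjectured for $3\le s\le10$.

\head{Theorem 6.} \emph{For every $s\ge3$ we have $R(=s)<1/s$. Moreover,
$R(=3)\le\log_2(5/4)<0.322$.}

\medskip
The proof is related to the reduction of Chen and Hwang \cite{ch} from $2r$-designs to disjunctive
$r$-codes. A common subset of two words allows us to use $2r-1$ in place of $2r$.

\section{Proofs of the theorems}

In the proofs of upper bounds we first fix $s$ and then let $N\to\infty$ along a sequence of codes.
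Terms $O(\ln N)$, $N^{O(1)}$ and $o(N)$ may depend on all parameters other than $N$. Other implied
constants do not depend on $s$ or $N$. We put
\[
k=N/s^2,\qquad\omega=N/s.
\]
Families are indexed, so two members remain different even if they become equal as sets after points
are deleted. The fraction of members of $\F$ containing the point $x$ is $p_x(\F)$. A subfamily is
\emph{large} if it contains at least a fraction $N^{-O(1)}$ of the members. By Markov's inequality,
if $0\le f\le N^{O(1)}$ on $\F$, then the members on which $f$ exceeds its mean by at most $1$ form a
large subfamily. Entropies are in nats. We often use
\[
\sum_{i\le m}\binom Ni\le\Bigl(\frac{eN}m\Bigr)^m,\qquad
\binom Nm\Big/\binom um\le\Bigl(\frac{2N}u\Bigr)^m\quad(u\ge2m).
\]

The first lemma is an averaging argument of the kind used by Engel \cite{en}.

\head{Lemma 1.} \emph{Let $V\subset[N]$, let $a\ge1$ be an integer, and let $D\ge0$, $b>0$. For any
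family $\F$ there are a union $Y$ of at most $a$ members and a large subfamily whose members $A$
satisfy}
\[
D|V\setminus Y|+b\,|(A\cap V)\setminus Y|\le\frac ba\,e^{aD/b-1}|V|+1.
\]

\head{Proof.} Choose $A$ and the $a$ members independently and uniformly. The left side has mean
$\sum_{x\in V}(1-p_x)^a(D+bp_x)$, where $p_x=p_x(\F)$. The maximum of $e^{-ap}(D+bp)$ over real $p$ is
$(b/a)e^{aD/b-1}$. Fix a $Y$ for which the conditional mean is at most the mean, and apply Markov's
inequality. \done

\subsection{Proof of Theorem 1}

We use the Kabatiansky--Levenshtein bound \cite{kl}: for fixed $0<\rho<1$, a set of unit vectors in
$\mathbb R^n$ with pairwise inner products at most $\rho$ has at most $e^{nE(\rho)+o(n)}$ elements,
where
\[
E(\rho)=(1+\delta)\ln(1+\delta)-\delta\ln\delta,\qquad\delta=\tfrac12\bigl((1-\rho^2)^{-1/2}-1\bigr).
\]
As $\rho\to0$ we have $E(\rho)=\frac12\rho^2(\ln(1/\rho)+O(1))$.

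\step{Parameters.} Let $Q(z)=(1+7z)(3+z)=3+22z+7z^2$ and
\[
T=\int_0^1\frac{2z\,dz}{Q(z)}=\frac3{10}\ln\frac43-\frac{\ln8}{70}=0.056598\ldots
\]
Put $\sigma=0.0696/s$, $a=\lceil0.013/\sigma\rceil$, $r=\lceil T/\sigma\rceil$ and $r'=s-a-r$. Since
$T+0.013<0.0696$, the ratio $r'/s$ tends to a positive limit. Also put
\[
b=3\sigma,\qquad\lambda=11\sigma,\qquad\rho=7\sigma,\qquad D=\frac{\lambda^2}{1-\rho}+\frac{\rho^2}2.
\]
Let $0=z_0<\dots<z_r=1$ divide the integral $T$ into $r$ equal parts. As $Q$ is increasing,
\begin{equation}\label{z}
z_j^2-z_{j-1}^2\le\sigma Q(z_j)=b+2\lambda z_j+\rho z_j^2.
\end{equation}

Take a disjunctive $s$-code whose size $t$ is exponential in $N$. Lemma 1 with $V=[N]$ gives a union
$Y$ of at most $a$ words and a large family of other words $A$ such that, with $N'=N-|Y|$,
\begin{equation}\label{kappa}
DN'+b|A\setminus Y|\le\kappa:=\frac ba\,e^{aD/b-1}N+1.
\end{equation}
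As $N\to\infty$ and then $s\to\infty$,
\[
\frac\kappa k\to\frac{3\cdot0.0696^2}{0.013}\,e^{0.013\cdot48.5-1}=0.7725\ldots
\]
It therefore suffices to prove that $\ln t\le\kappa(\ln s+O(1))+o(N)$.

\step{Greedy weights.} For a word $A$ of this family let $U_1=A\setminus Y$. For $j=1,\dots,r$ choose
a word other than $A$ that has the largest intersection with $U_j$. Let $g_j$ be the size of this
intersection, and remove it from $U_j$ to obtain $U_{j+1}$. Pass to a large subfamily $\F$ on which
$g_1,\dots,g_r$ and $u=|U_{r+1}|$ are constant. Then $w=|U_1|$ is constant too.

Define $\psi_A:[N]\to[0,1]$ to be $z_j$ on $U_j\setminus U_{j+1}$ for $j\le r$, to be $1$ on
$U_{r+1}$, and to be $0$ elsewhere. Then
$\psi_A^2=\sum_{j=1}^r(z_j^2-z_{j-1}^2)\mathbf 1_{U_j}$, and every word other than $A$ meets $U_j$ in
at most $g_j$ points. By \eqref{z}, different $A,B\in\F$ satisfy
\begin{equation}\label{ip}
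\langle\psi_A,\psi_B\rangle\le\frac12\sum_{x\in B}\psi_A(x)^2+\frac12\sum_{x\in A}\psi_B(x)^2
\le\sum_{j=1}^r(b+2\lambda z_j+\rho z_j^2)g_j.
\end{equation}

\step{Case 1: $u\le r'k/4$.} Split $U_{r+1}$ into $r'$ parts of size at most $\lceil k/4\rceil$. One
of the parts lies in no word but $A$, since otherwise at most $a+r+r'=s$ other words would cover $A$.
Counting such subsets gives $\ln|\F|\le\frac k2(\ln s+O(1))$, which is enough.

\step{Case 2: $u>r'k/4$.} Let $m=\lfloor\lambda^2N'/(1-\rho)+bw\rfloor+1$. For large $s$ we have
$m\le k\le u/2$ and $N/u=O(s)$. By averaging, there is an $m$-set $S$ such that the family $\F_S$ of
members with $S\subset U_{r+1}$ satisfies
\[
\ln|\F|\le\ln|\F_S|+m(\ln s+O(1)).
\]
For $A\in\F_S$ let $\phi_A$ be the restriction of $\psi_A$ to the $n=N'-m$ points outside $Y\cup S$.
These vectors have a common coordinate sum $W\ge\sum z_jg_j$ and a common squared norm, which is at
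least $\sum z_j^2g_j$. Put $v_A=\phi_A-(W/n)\mathbf 1$, so that
$\|\phi_A\|^2=\|v_A\|^2+W^2/n$. For $A\ne B$, \eqref{ip} gives
\begin{align*}
\langle v_A,v_B\rangle&=\langle\psi_A,\psi_B\rangle-m-W^2/n\\
&\le\rho\|v_A\|^2+bw+2\lambda W-(1-\rho)W^2/n-m\\
&\le\rho\|v_A\|^2+bw+\frac{\lambda^2n}{1-\rho}-m<\rho\|v_A\|^2.
\end{align*}
If $|\F_S|\ge2$, the strict inequality shows that the $v_A$ are nonzero. After normalization they
have pairwise inner products below $\rho$. Hence
$\ln|\F_S|\le\frac12\rho^2N'(\ln s+O(1))+o(N)$. Finally, $m+\frac12\rho^2N'\le\kappa+1$ by
\eqref{kappa}, and the required bound on $\ln t$ follows. \done

\subsection{Proofs of the bounds for CF codes}

\subsubsection{Proof of Theorem 2}

We argue as in \cite{dvps}. Engel's inequality \cite{en} states that
\[
R(s,\ell)\le R(s-i,\ell-j)\,\frac{i^ij^j}{(i+j)^{i+j}},\qquad1\le i<s,\quad1\le j<\ell.
\]
Take $j=\ell-1$ and $i=\lfloor s(\ell-1)/(\ell+1)\rfloor$. The last factor is asymptotic to
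$((\ell+1)/(es))^{\ell-1}$, and $s-i\sim2s/(\ell+1)$. Now apply Theorem 1 to $R(s-i,1)$. \done

\subsubsection{Proof of Theorem 3}

Index the rows by pairs $(i,H)$, where $i\in[n]$ and $H$ is one of the $q+q^2+\dots+q^\ell$ affine
hyperplanes of $\mathbb F_q^\ell$. Each of $t$ words independently receives a uniform random sequence
of points $y_1,\dots,y_n\in\mathbb F_q^\ell$, and consists of the pairs $(i,H)$ with $y_i\in H$.

Fix different words $A_1,\dots,A_\ell,B_1,\dots,B_s$. For each $i$ choose a hyperplane $H_i$ through
the $i$th points of $A_1,\dots,A_\ell$, by a rule that depends only on these points. With probability
$(1-1/q)^s$, independently for different $i$, no $B_j$ contains $(i,H_i)$. So the tuple violates
Definition 1 with probability at most $P^n$, where $P=1-(1-1/q)^s$.

For $t=\lfloor(2P^n)^{-1/(s+\ell-1)}\rfloor$ the expected number of violating tuples is at most
$t^{s+\ell}P^n\le t/2$. In some outcome, deleting one word from each of them leaves a CF code of size
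at least $t/2$. This proves statement 1. For statement 2 take a prime $q\sim s/\xi$. The strict
inequality for $c_\ell$ follows from $-\ln(1-e^{-\ell})>e^{-\ell}$. \done

\subsection{Proofs of the bounds for LD codes}

\subsubsection{Proof of Theorem 4}

Fix $\varepsilon>0$; implied constants may depend on $\varepsilon$. Put
\[
a=\lfloor s/2\rfloor,\qquad w=\frac N{ea}+1,\qquad
m=\Bigl\lceil(1+\varepsilon)\frac4e(1+\ln L)k\Bigr\rceil,\qquad n=\Bigl\lceil\frac wm\ln L\Bigr\rceil.
\]
There is $\gamma=\gamma(\varepsilon)>0$ such that for large $s$ and $N$
\begin{equation}\label{budget}
(1+\ln L)\,w/m\le(1/2-4\gamma)s.
\end{equation}
Let $s$ be large in terms of $\varepsilon$. We show that any sufficiently long code with
$\ln t\ge(1+\varepsilon)m\ln s$ has $L$ words that are covered by at most $s$ others. This implies
the theorem.

\step{Step 1: covering a subset of one word.} Call a set \emph{popular} if it lies in more than $L$
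words of the code. Let $m_0=\lceil m/3\rceil$ and $u_0=\lceil\gamma sm/(3L)\rceil$. Set aside every
word that has an unpopular subset of size at most $m_0$, or a $u_0$-subset with no popular
$m$-subset. The number of such words is at most
\[
L\Bigl(\frac{eN}{m_0}\Bigr)^{m_0}+L\binom Nm\Big/\binom{u_0}m
\le\exp\bigl(m(\ln s+O(\ln\ln s))\bigr)\le t/2.
\]
They remain available as covering words. For every other word $A$,
\begin{equation}\label{pop}
\text{each $U\subset A$ is a union of at most $|U|/m+\gamma s/L+1$ popular sets.}
\end{equation}
Indeed, remove popular $m$-sets until fewer than $u_0$ points remain, and cut the rest into pieces of
size at most $m_0$.

\step{Step 2: bounding weights and intersections.} Apply Lemma 1 with $V=[N]$, $D=0$, $b=1$ to the
words not set aside. We get a union $Y$ of at most $a$ words and a large family with
$|A\setminus Y|\le w$. Put $\Lambda=L/\gamma$. For each $A$ in this family start from $A\setminus Y$.
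As long as another word contains at least $\Lambda m$ of the remaining points, remove these points
and call that word a \emph{helper} of $A$. There are at most $w/(\Lambda m)\le\gamma s/L$ helpers.
The final remainders $A^*$ satisfy $|A^*\cap B^*|\le\Lambda m$ for $A\ne B$.

The graph joining members of the family to their helpers has average degree at most $2s$, so it has
a large independent set. We thus obtain a large family $\F$ in which no member is a helper of another
or is used in $Y$, and in which all remainders have the same size $u\le w$.

\head{Claim.} \emph{There are different $A_1,\dots,A_L\in\F$ and a union $Y'$ of at most $n$ other
words with $\sum_i|A_i^*\setminus Y'|\le w+\gamma sm$.}

\medskip
The claim completes the proof. Cover each $A_i^*\setminus Y'$ by \eqref{pop}, noting that a popular
set lies in some word other than $A_1,\dots,A_L$. Together with $Y$, the helpers and $Y'$, this uses
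at most
\[
\frac s2+\gamma s+n+\Bigl(\frac wm+2\gamma s+L\Bigr)\le s-\gamma s+L+1\le s
\]
words, by \eqref{budget}. The claim is trivial if $u\le w/L$, so assume that $u>w/L$.

\step{Step 3: a random experiment.} Put $G=\binom Nm/\binom um$. Then
$\ln G\le m(\ln s+O(\ln\ln s))$ and
\begin{equation}\label{J}
G\binom{\lfloor\Lambda m\rfloor}m\Big/\binom um\le\Bigl(\frac{2e\Lambda Nm}{u^2}\Bigr)^m\le e^J,
\qquad J=Cm,
\end{equation}
for some $C\ge1$ with $C=O(\ln\ln s)$. For a probability distribution $\mu$ on $\F$ write
$\|\mu\|=\max_A\mu(A)$ and $\nu(S)=\mu\{A:S\subset A^*\}$. Call $\mu$ \emph{flat} if
$\|\mu\|\le1/(N^2G)$. The uniform distribution is flat.

Draw $B$ from $\mu$. Then, independently for $i=1,\dots,L$, draw a uniform $m$-subset $S_i$ of $B^*$,
and draw $A_i$ from $\mu$ conditioned on $A_i^*\supset S_i$. Thus $\Pr(S_i=S)=\nu(S)/\binom um$, and
$(A_i,S_i)$ has the same law as $(B,S_i)$. Define
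\[
d(\mu)=\ln\binom Nm-H(S_1),\qquad\text{so that }0\le d(\mu)\le N.
\]
A flat $\mu$ has three properties.
\begin{itemize}
\item[(a)] Each event $A_i=B$ or $A_i=A_j$ ($j\ne i$) has probability at most $N^{-2}$. Indeed, given
$S_i$, the word $A_i$ is independent of $B$ and $A_j$. So the probability is at most
$\E[\|\mu\|/\nu(S_i)]\le\|\mu\|G$.
\item[(b)] $\Pr\bigl(\nu(S_i)<1/(N^2G)\bigr)\le N^{-2}$, by summing over all $m$-sets.
\item[(c)] $d(\mu)\le J+1$. Indeed, two independent copies of $S_1$ coincide with probability at most
$\binom{\lfloor\Lambda m\rfloor}m/\binom um^2+\|\mu\|/\binom um\le(e^J+1)/\binom Nm$, and $H(S_1)$ is
at least minus the logarithm of this probability.
\end{itemize}

Let $\eta=\gamma^2/(24CL^3)$. From now on $\mu$ is a flat distribution that maximizes
$d(\mu)-\eta\ln\|\mu\|$; one exists by compactness. Comparison with the uniform distribution and (c)
give $\|\mu\|\le e^{(J+1)/\eta}/|\F|$. Since $L\le(\ln s)^{1/4}$, the quantity
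$(J+1)/\eta+2LJ=O(C^2L^3m)$ is less than $\frac\varepsilon2m\ln s$ for large $s$. So every $\mu'$ with
$\|\mu'\|\le e^{2LJ}\|\mu\|$ is still flat, and maximality gives
\begin{equation}\label{max}
\|\mu'\|\le e^{2LJ}\|\mu\|\quad\Longrightarrow\quad d(\mu')\le d(\mu)+2\eta LJ.
\end{equation}

\step{Step 4: the words $A_2,\dots,A_L$ reveal little about $S_1$.} Let $\mathcal E$ be the event
that $A_i\ne B$ and $\nu(S_i)\ge1/(N^2G)$ for all $i\ge2$. Let
$W=(A_2,\dots,A_L,\mathbf 1_{\mathcal E})$, and let $\mu_W$ be the conditional law of $B$ given $W$.
For fixed values of $B,A_2,\dots,A_L$, sum over the possible sets $S_i\subset A_i^*\cap B^*$ and use
\eqref{J}. This yields
\[
\Pr(B,A_2,\dots,A_L,\mathcal E)\le\mu(B)\,(N^2e^J)^{L-1}\prod_{i\ge2}\mu(A_i).
\]
The tuples with $\Pr(A_2,\dots,A_L,\mathcal E)<N^{-2}\prod_{i\ge2}\mu(A_i)$ contribute at most
$N^{-2}$ to $\Pr(\mathcal E)$. By (a) and (b), with probability at least $1-2LN^{-2}$ we therefore
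have
\[
\|\mu_W\|\le N^{2L}e^{LJ}\|\mu\|\le e^{2LJ}\|\mu\|.
\]
Given $B$, the set $S_1$ is independent of $W$. Hence, by \eqref{max},
\[
I(S_1;W)=\E\,d(\mu_W)-d(\mu)\le2\eta LJ+1.
\]
Write $\mathbf A=(A_1,\dots,A_L)$. Given $S_1$, the word $A_1$ is independent of $W$, so
\begin{equation}\label{info}
H(S_1\mid A_1)-H(S_1\mid\mathbf A)\le I(S_1,A_1;W)=I(S_1;W)\le2\eta LJ+1.
\end{equation}

\step{Step 5: proof of the claim.} Put $\pi=m/u$ and $b_x=\Pr(x\in S_1\mid\mathbf A)$ for
$x\in A_1^*$, so that $\sum_xb_x=u\pi$. Let $h_e=(\ln2)h$. We have
\[
H(S_1\mid A_1)=\ln\binom um\ge uh_e(\pi)-\ln(u+1),\qquad H(S_1\mid\mathbf A)\le\E\sum_xh_e(b_x).
\]
The function $h_e$ is concave, and $h_e''\le-1/\pi$ on $(0,\pi]$. Expanding it at $\pi$, where the
linear terms cancel, we obtain from \eqref{info}
\[
\E\sum_x\frac{(\pi-b_x)_+^2}{2\pi}\le uh_e(\pi)-\E\sum_xh_e(b_x)\le3\eta LJ.
\]
By the Cauchy--Schwarz inequality, $\E\sum_x(\pi-b_x)_+\le\sqrt{6\eta LJm}=\gamma m/(2L)$.

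Given $\mathbf A$, draw $B_1,\dots,B_n$ independently from the conditional law of $B$, and let $Y'$
be their union. Since $S_1\subset B$, each $B_j$ contains $x$ with conditional probability at least
$b_x$. Using $n\pi\ge\ln L$ and $n\le s$, we get
\[
\E|A_1^*\setminus Y'|\le\E\sum_xe^{-nb_x}\le ue^{-n\pi}+n\,\E\sum_x(\pi-b_x)_+
\le\frac wL+\frac{\gamma sm}{2L}.
\]
The same holds for every $A_i$ by symmetry. By Markov's inequality,
$\sum_i|A_i^*\setminus Y'|\le w+\gamma sm$ with probability bounded away from zero as $N\to\infty$.
Each $(\mathbf A,B_j)$ has the law of $(\mathbf A,B)$. So by (a), with probability tending to $1$ the
$A_i$ differ from each other and from all the $B_j$. This proves the claim and the theorem. \done

\subsubsection{Proof of Theorem 5}

We need two lemmas. The first finds a subfamily in which conditioning on a moderately rare event
hardly changes the frequencies of the points.

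\head{Lemma 2.} \emph{For $K\ge1$ and $\varepsilon>0$ there is $C=C(K,\varepsilon)$ with the
following property. Let $\Delta$ be a fixed positive multiple of $N$, and let $N$ be large. Every
family $\F$ has subfamilies $\G\subset\G_0$ with $|\G|\ge e^{-C\Delta}|\F|$ such that, for
$p_x=p_x(\G_0)$ and $V=\{x:p_x\le K/s\}$,}
\begin{equation}\label{reg}
\sum_{x\in V}|p_x(\HH)-p_x|\le\varepsilon\omega\qquad
\text{whenever }\HH\subset\G,\ |\HH|\ge e^{-\Delta}|\G|.
\end{equation}

\head{Proof.} Choose $C'$ so that $|d|\le\varepsilon/2+C'(e^d-1-d)$ for all real $d$, and put
$\beta=\varepsilon/(4C'e^K)$. Let $\Phi(\HH)=\sum_{x\in[N]}e^{-sp_x(\HH)}$. Take a nonempty
$\G_0\subset\F$ that maximizes $\Phi(\G_0)+(\beta N/\Delta)\ln|\G_0|$. Since $0\le\Phi\le N$, we have
$|\G_0|\ge e^{-\Delta/\beta}|\F|$. Let $\G$ be the large subfamily of $\G_0$ on which
$\sum_{x\in A}se^{-sp_x}$ exceeds its mean by at most $1$. The bound on $|\G|$ holds with
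$C=2/\beta$.

For $\HH$ as in \eqref{reg} put $d_x=s(p_x-p_x(\HH))$. The choices of $\G_0$ and of $\G$ give,
respectively,
\[
\sum_xe^{-sp_x}(e^{d_x}-1)\le\beta N+O(\ln N),\qquad\sum_xe^{-sp_x}d_x\ge-1.
\]
Hence $\sum_xe^{-sp_x}(e^{d_x}-1-d_x)\le2\beta N$. All terms of this sum are nonnegative, and
$e^{-sp_x}\ge e^{-K}$ on $V$. So $\sum_{x\in V}|d_x|\le\varepsilon N/2+2C'e^K\beta N=\varepsilon N$.
\done

\medskip
The second lemma turns an almost complete cover into a complete one.

\head{Lemma 3.} \emph{Let $a\ge1$ be an integer and $0<y\le1/(2a^2)$. In any family of $v$-subsets of
$[N]$, some union of at most $a$ members contains at least a fraction
$(N+1)^{-a}(a^2y)^ve^{-2ayN}$ of the members.}

\head{Proof.} We use induction on $a$. For $a=1$ take the most frequent set, and note that
$\binom Nvy^v\le e^{yN}$. Now let $a=j+1$ and $\theta=1/(j^2y)-1\ge1/(2j^2y)$. Let $\nu(S)$ be the
fraction of members containing $S$. For independent uniform members $A,B$, the Cauchy--Schwarz
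inequality gives
\[
\E(1+\theta)^{|A\cap B|}=\sum_{S\subset[N]}\theta^{|S|}\nu(S)^2
\ge\frac{\bigl(\sum_Sj^{-|S|}\nu(S)\bigr)^2}{\sum_S(\theta j^2)^{-|S|}}\ge(1+1/j)^{2v}e^{-2yN}.
\]
Equivalently, $\E(j^2y)^{|A\setminus B|}\ge(a^2y)^ve^{-2yN}$. So there are a member $B$ and an integer
$v'$ with
\[
\Pr\nolimits_A(|A\setminus B|=v')\,(j^2y)^{v'}\ge(N+1)^{-1}(a^2y)^ve^{-2yN}.
\]
Apply the induction hypothesis to the sets $A\setminus B$ of size $v'$, and add $B$ to the union.
\done

\medskip
We turn to the theorem. Fix $0<\gamma<1/4$ and put
\[
\Theta=e^{1/\gamma^2},\quad K=\frac3\gamma\ln\frac1\gamma,\quad\varepsilon=\frac\gamma{5\Theta K},\quad
M=\lfloor2\Theta K^2k\rfloor,\quad\Delta=6\Theta K^2k\ln s,\quad a=\lceil\gamma s\rceil.
\]
Let $s$ be large in terms of $\gamma$. Apply Lemma 2 to an arbitrary code of size $t$, obtaining
$\G$, $\G_0$, $p_x$ and $V$. For any $f:V\to[0,F]$, all but a fraction $e^{-\Delta}$ of the words
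$A\in\G$ satisfy
\begin{equation}\label{conc}
\sum_{x\in A\cap V}f(x)\le\sum_{x\in V}f(x)p_x+\varepsilon F\omega,
\end{equation}
since otherwise the exceptions would form a family violating \eqref{reg}.

\step{Step 1: good words.} For $S\subset V$ let $\G_S=\{B\in\G:S\subset B\}$ and
$\nu(S)=|\G_S|/|\G|$. Call $S$ \emph{admissible} if $|S|\le M$ and $\nu(S)\ge s^{-2|S|}$. For such $S$
and $x\in V$, put $q_x^S=p_x(\G_S)$ if $x\notin S$ and $p_x(\G_S)\ge s^{-2}$, and put $q_x^S=0$
otherwise. The function $f_S(x)=(p_x-q_x^S)_+$ takes values in $[0,K/s]$. Since
$\nu(S)\ge e^{-\Delta}$, \eqref{reg} gives
\[
\sum_{x\in V}f_S(x)\le\varepsilon\omega+Ns^{-2}+MK/s\le2\varepsilon\omega.
\]
Next, for $x\in V$ and $0\le j\le s$ define
\[
u_j(x)=1-(1-1/\Theta)e^{-(s-j)p_x}\in[1/\Theta,1].
\]
The maximum of $-\xi\ln(1-e^{-\xi})$ over $\xi>0$ is $\ln^22$, so $-p_x\ln u_0(x)\le(\ln^22)/s$.

Apply \eqref{conc} to $f=1$, to $f=-\ln u_0$, and to every $f_S$. There are at most
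$s^{2M}\le e^{2\Delta/3}$ admissible sets. Hence at least half of the words $A\in\G$ are
\emph{good}, meaning that
\begin{equation}\label{good}
|A\cap V|\le2K\omega,\qquad-\sum_{x\in A\cap V}\ln u_0(x)\le(\ln^22+\varepsilon\ln\Theta)\omega,\qquad
\sum_{x\in A\cap V}f_S(x)\le3\varepsilon Kk,
\end{equation}
the last for all admissible $S$.

\step{Step 2: an exponential moment.} Let $A$ be good and let $B$ be uniform in $\G$. We show that
for every choice of numbers $\theta_x\in[0,\Theta]$, $x\in A\cap V$,
\begin{equation}\label{mgf}
\E\prod_{x\in A\cap V\cap B}(1+\theta_x)\ge
\exp\Bigl(\sum_{x\in A\cap V}\theta_xp_x-4\varepsilon\Theta Kk\Bigr).
\end{equation}
Put $\lambda=\sum_x\theta_xp_x-3\varepsilon\Theta Kk$. We may assume that $\lambda>0$, and
\eqref{good} gives $\lfloor\lambda\rfloor\le M$. Let $Z_j$ be the sum of
$\nu(S)\prod_{x\in S}\theta_x$ over admissible $j$-sets $S\subset A\cap V$. Then $Z_0=1$, and
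expanding the product shows that the left side of \eqref{mgf} is at least $Z_j$ for every $j$.

Let $S$ be admissible with $|S|<M$. If $q_x^S>0$, then $S\cup\{x\}$ is admissible and
$\nu(S\cup\{x\})=\nu(S)q_x^S$. Also $\sum_{x\in A\cap V}\theta_xq_x^S\ge\lambda$ by \eqref{good}. Each
$(j+1)$-set arises in this way from at most $j+1$ sets $S$, so $(j+1)Z_{j+1}\ge\lambda Z_j$ for $j<M$.
For $j=\lfloor\lambda\rfloor$ we get $Z_j\ge\lambda^j/j!\ge e^{\lambda-O(\ln N)}$, which proves
\eqref{mgf}.

\step{Step 3: covering most of a good word.} Let $B_1,\dots,B_s$ be independent and uniform in $\G$,
and let $Y_j=B_1\cup\dots\cup B_j$. For a good $A$ put
\[
\Pi_j=\prod_{x\in(A\cap V)\setminus Y_j}u_j(x).
\]
Given $B_1,\dots,B_j$, use \eqref{mgf} with $\theta_x=1/u_{j+1}(x)-1$ for $x\notin Y_j$ and
$\theta_x=0$ for $x\in Y_j$. Since $u_j(x)-u_{j+1}(x)\le p_x(1-u_{j+1}(x))$, we have
$u_j(x)\le u_{j+1}(x)e^{\theta_xp_x}$ for $x\notin Y_j$. It follows that
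\[
\E[\Pi_{j+1}\mid B_1,\dots,B_j]\ge e^{-4\varepsilon\Theta Kk}\,\Pi_j.
\]
Now $u_s=1/\Theta$, so \eqref{good} and the choice of $\varepsilon$ give
\[
\E\,\Theta^{-|(A\cap V)\setminus Y_s|}\ge e^{-4\varepsilon\Theta K\omega}\,\Pi_0
\ge e^{-(\ln^22+\gamma)\omega}.
\]
Outcomes with $|(A\cap V)\setminus Y_s|>\gamma^2\omega$ contribute at most $e^{-\omega}$ to the left
side, and $\ln^22+\gamma<1$. So the remaining outcomes have probability at least
$\frac12e^{-(\ln^22+\gamma)\omega}$. Averaging over good words, we find one value of $Y_s$ and a family
$\F_1$ with
\[
|\F_1|\ge\tfrac14e^{-(\ln^22+\gamma)\omega}|\G|,\qquad
|(A\cap V)\setminus Y_s|\le\gamma^2\omega\quad\text{for all }A\in\F_1.
\]

\step{Step 4: covering the rest.} On average, $a$ random words of $\G_0$ leave at most
$e^{-\gamma K}N=\gamma^3N$ points of $[N]\setminus V$ uncovered. Fix $a$ words that do at least this
well. Apply Lemma 1, with $D=0$ and $b=1$, to $\F_1$ and this set of uncovered points. With $a$ more
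words, each member of a large subfamily of $\F_1$ has at most $\gamma^3N/(ea)+1\le\gamma^2\omega$
uncovered points outside $V$.

Pass to a large subfamily whose members all have the same total number $v\le2\gamma^2\omega$ of
uncovered points. Apply Lemma 3 with $y=\gamma^2/a^2$ to their uncovered parts. Here
\[
(a^2y)^ve^{-2ayN}\ge\exp\bigl(-(4\gamma^2\ln(1/\gamma)+2\gamma)\omega\bigr)\ge e^{-4\gamma\omega}.
\]
Altogether we have a union of at most $s+3a$ words that contains at least
\[
t\exp\bigl(-(\ln^22+5\gamma)\omega-C\Delta-O(\ln N)\bigr)
\]
words. In an LD $(s+3a)_L$-code this number is less than $s+3a+L$. Also $C\Delta\le\gamma\omega$ once
$s\ge s_0(\gamma)$, and $s_0$ does not depend on $L$. Therefore
\[
R_\infty(s+3\lceil\gamma s\rceil)\le\frac{\ln^22+6\gamma}{s\ln2}\qquad(s\ge s_0(\gamma)).
\]
Since $R_\infty$ is nonincreasing and $\gamma$ is arbitrarily small, the theorem follows. \done

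\subsection{Proof of Theorem 6}

Passing to a large subfamily, consider an $s$-design of size $t>s$ whose words all have $w$ points.
Put $r=\lceil s/2\rceil$ and $m=\lceil w/r\rceil$. We first show that
\begin{equation}\label{des}
t\le4r\binom Nm\Big/\binom wm.
\end{equation}
Suppose not. Call an $m$-set \emph{rare} if it lies in at most two words. Choose a uniform word $A$,
and apply a uniform permutation of $A$ to a fixed cover of $A$ by $r$ subsets of size $m$. This gives
$S_1,\dots,S_r$. Each $S_i$ is rare with probability at most
$2\binom Nm/\bigl(t\binom wm\bigr)<1/(2r)$. So more than half of the $t\binom wm$ pairs $(A,S_1)$
extend to a cover of $A$ without rare sets.

There are more than $\binom Nm$ such pairs, so two different words $A,A'$ have such covers with the
same $S_1$. Each of the other $2(r-1)\le s-1$ sets in these covers lies in a word different from $A$
and $A'$. Extend these words to a set of exactly $s-1$ words that avoids $A$ and $A'$. Adding $A$ or
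adding $A'$ then produces the same union. This contradiction proves \eqref{des}.

With $f_r(p)=h(p/r)-p\,h(1/r)$, inequality \eqref{des} gives $\log_2t\le Nf_r(w/N)+o(N)$. In
particular, $R(=3)\le\max_pf_2(p)=f_2(2/5)=\log_2(5/4)$.

Now suppose that $\log_2t=N/s-o(N)$ along a sequence of such designs. The union of $s$ independent
uniform words has entropy at least $(1-o(1))\ln\binom ts=N\ln2-o(N)$. If $p_x$ is the fraction of
words containing $x$, subadditivity gives $\sum_xh((1-p_x)^s)\ge N-o(N)$. Hence all but $o(N)$ of the
$p_x$ are within $o(1)$ of $p^*=1-2^{-1/s}$, and $w/N\to p^*$. It remains to check that
$f_r(p^*)<1/s$.

The inequalities $h(v)\le v\log_2(e/v)$ and $rh(1/r)\ge\log_2(2r)$ give
$f_r(p)\le\frac pr\log_2\frac e{2p}$. This bound increases for $p<1/2$, and $p^*\le(\ln2)/s$. Thus
\[
sf_r(p^*)\le\frac1r\ln\frac{es}{2\ln2}<\frac{\ln(2s)}{\lceil s/2\rceil},
\]
which is less than $1$ for $s=3$ and for $s\ge5$. For $s=4$ we compute directly that
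$f_2(1-2^{-1/4})<0.242<1/4$. \done

\end{document}
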